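\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Per}{Per}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}

\title{An elementary proof of absence of mixing\\ in area-preserving flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ulcigrai's theorem that a typical locally Hamiltonian flow with only non-degenerate saddles is not mixing. We also prove the underlying statement for special flows with symmetric logarithmic singularities over almost every interval exchange. The cancellations in the Birkhoff sums are obtained by summing one recursive inequality. The proof uses no Rauzy--Veech induction, no Teichm\"uller flow and no ergodic theorem, and it works under an explicit Diophantine condition.
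\end{abstract}

\section{Definitions and main results}

\subsection{Locally Hamiltonian flows}
Let $S$ be a closed connected orientable surface with a smooth area form $\Omega$. A smooth closed $1$-form $\omega$ defines a vector field $X$ by $\iota_X\Omega=\omega$. The flow $\{\varphi_t\}_{t\in\mathbb R}$ of $X$ preserves the normalized area $\mu$. It is called \emph{locally Hamiltonian}, or the flow of the \emph{multi-valued Hamiltonian} $\int\omega$. A \emph{saddle connection} is a non-constant orbit which tends to a saddle in both time directions. The flow is \emph{mixing} if $\mu(A\cap\varphi_{-t}B)\to\mu(A)\mu(B)$ as $t\to\infty$, for all measurable $A$ and $B$.

Our purpose is to give a simple proof of the main theorem of \cite{Ul:abs}.

\begin{thm}[Ulcigrai]\label{surfacethm}
Let $S$ have genus $g\ge2$. Consider the closed $1$-forms $\omega$ whose flow has no saddle connections and whose zeros are all non-degenerate saddles. The flow of a typical such form is not mixing.
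\end{thm}

\noindent Here \emph{typical} means that the relative periods of $\omega$ avoid a set of Lebesgue measure zero; see \S\ref{reductionsec}. As in \cite{Ul:abs}, the theorem is deduced from a statement on special flows.

\subsection{Special flows over interval exchanges}

\paragraph{Interval exchange transformations.}
Let $I=[0,1)$ and $0=a_0<a_1<\dots<a_d=1$, with $d\ge2$. Put $I_j=[a_{j-1},a_j)$ and $\lambda_j=|I_j|$, where $|\cdot|$ is Lebesgue measure on $I$. The \emph{interval exchange transformation} (IET) $T=(\lambda,\pi)$ is the bijection of $I$ which translates the intervals $I_j$ into the order given by the permutation $\pi$. It is \emph{minimal} if every forward orbit is dense. The permutation is \emph{irreducible} if it preserves no set $\{1,\dots,k\}$ with $1\le k<d$. \emph{Almost every IET} means every irreducible $\pi$ and $\Leb$-almost every $\lambda$, where $\Leb$ is normalized Lebesgue measure on the simplex of length vectors.

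Let $\Pa_1=\{I_1,\dots,I_d\}$ and define
\[
\Pa_n=\bigvee_{i=0}^{n-1}T^{-i}\Pa_1,\qquad \eps_n=\min\{|P| : P\in\Pa_n\}.
\]
The elements of $\Pa_n$, called \emph{atoms}, are non-empty half-open intervals. The sequence $\eps_n$ is non-increasing.

\paragraph{Special flows.}
Write $S_r\psi=\sum_{i=0}^{r-1}\psi\circ T^i$, with $S_0\psi=0$. Let $f>0$ be integrable. After a rescaling of time, which does not affect mixing, we assume $\int f=1$. The \emph{special flow} over $T$ under the roof $f$ acts on $\{(x,y):x\in I,\ 0\le y<f(x)\}$. Points move upwards at unit speed, and $(x,f(x))$ is identified with $(Tx,0)$. The flow preserves the area $\mu$ and satisfies
\begin{equation}\label{flow}
\varphi_t(x,y)=\varphi_{t+y-S_rf(x)}(T^rx,0),\qquad r\ge0 .
\end{equation}

\paragraph{Logarithmic singularities.}
Let $\{x\}$ denote the fractional part of $x$.

\begin{defn}\label{roofdef}
The roof $f$ has \emph{symmetric logarithmic singularities} if $f=f_0+b$ away from the points $a_j$, where $b$ has bounded variation and
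\[
f_0(x)=-\sum_{j=0}^{d-1}\Big(C_j^+\log\{x-a_j\}+C_j^-\log\{a_j-x\}\Big),
\]
with constants $C_j^\pm\ge0$ such that $\sum_jC_j^+=\sum_jC_j^-$.
\end{defn}

\noindent Any of the constants may vanish, and $C_0^-$ accounts for the singularity at $1$. The roofs in \cite{Ul:abs} are those for which $f-f_0$ is piecewise $C^2$ with derivative of bounded variation, so they are all included.

\paragraph{Absence of mixing.}

\begin{thm}[Ulcigrai]\label{specialthm}
For almost every IET $T$, no special flow over $T$ under a roof with symmetric logarithmic singularities is mixing.
\end{thm}

\noindent We prove the following explicit version. Its hypotheses hold for almost every IET by Proposition~\ref{fullprop}.

\begin{thm}\label{explicitthm}
Let $T$ be a minimal IET such that
\begin{equation}\label{DC}
\limsup_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\eps_n>0 .
\end{equation}
Then no special flow over $T$ under a roof with symmetric logarithmic singularities is mixing.
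\end{thm}

\subsection{Earlier work and the idea of the proof}

\paragraph{Flows over rotations.}
Kochergin proved absence of mixing under symmetric roofs for almost every rotation \cite{Ko:76}, and later for every irrational rotation \cite{Ko:07}; see also Lema\'nczyk \cite{Le}. Over a rotation one can cut off $f'$ near its poles and apply the Denjoy--Koksma inequality. Asymmetric roofs typically give mixing, as Sinai and Khanin showed \cite{SK}.

\paragraph{Flows over IETs.}
Katok proved that roofs of bounded variation never give mixing \cite{Ka}. Asymmetric logarithmic roofs typically do \cite{Ul:mix,Ra}. In the symmetric case, Scheglov treated genus two with isomorphic saddles \cite{Sch}, using a symmetry of the permutation, and Ulcigrai settled the general case \cite{Ul:abs}. The mixing example of Chaika and Wright \cite{CW} shows that the word ``typical'' cannot be removed. The cancellation estimates of \cite{Ul:abs} are also an input to the recent proof that these flows typically have singular spectrum \cite{FKU}. We know of no earlier proof of the general case which avoids them.

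In \cite{Ul:abs} those estimates come from Oseledets' theorem and several successive accelerations of the Rauzy--Veech--Zorich cocycle. Orbits along towers are compared with arithmetic progressions, the points on the two sides of the singularities are paired, and general orbit segments are then decomposed into towers.

\paragraph{The present proof.}
Let $\psi_n$ be $f_0'$ cut off at distance of order $1/n$ from its poles. By symmetry it has mean zero. Along suitable times $n_k$, let $A_k$ be the largest oscillation of $S_r\psi_{n_k}/n_k$ for $r\le n_k$. Averaging over a longer orbit shrinks this oscillation by a fixed factor. Moving the cut-off adds only about the $L^1$ norm of the change. This gives
\[
A_{k+1}\le(1-c)A_k+\mathrm{const}\cdot\log(n_{k+1}/n_k).
\]
Condition \eqref{DC} provides times with $\liminf(\log n_k)/k<\infty$. Summing the inequality then shows that $A_k$ has a bounded subsequence, and this suffices to rule out mixing.

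This inequality and its summation (\S\ref{boundsec}) are the new step, and they replace all the machinery listed above. The other ideas are known. The criterion in \S\ref{rigiditysec} is Kochergin's \cite{Ko:76}, the rigidity sets are Katok's \cite{Ka}, and we combine them as in \cite{Ul:abs}. The quantity $\eps_n$, Lemma~\ref{measurelemma} and its proof by convexity are due to Boshernitzan \cite{Bo}; see also \cite{FM}. Lemma~\ref{basiclemma}(b) adapts his argument that $\inf n\eps_n>0$ implies linear recurrence \cite[Exercise~7.14]{FM}. Lemma~\ref{contractionlemma} is a coupling argument of Doeblin's type. Related estimates for ergodic averages in terms of $\eps_n$ are in \cite[\S4]{CC} and \cite[Appendix~B]{CR}.

We prove all of these ingredients. Apart from textbook analysis and topology, we quote only three classical facts: (F1) and (F2) in \S\ref{towersec}, and (F3) in \S\ref{reductionsec}.

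\section{Background on interval exchanges}

\subsection{Partitions and towers}\label{towersec}
An interval $Y$ is the \emph{base of a tower of height $h$} if $Y,TY,\dots,T^{h-1}Y$ are pairwise disjoint intervals, each contained in some $I_j$. We use the following facts.

\begin{itemize}
\item[(F1)] Almost every IET is minimal \cite{Ke}.
\item[(F2)] Every interval $[\alpha,\beta)\subset I$ splits into at most $d+2$ intervals $J$ with this property: the first return time to $[\alpha,\beta)$ is a constant $q$ on $J$, and $J$ is the base of a tower of height $q$ \cite[Ch.~5, \S3]{CFS}. (The cuts are made where the backward orbits of $a_1,\dots,a_{d-1},\alpha,\beta$ first enter $(\alpha,\beta)$.)
\end{itemize}

The map $T^n$ is a translation on each atom of $\Pa_n$. So $\Pa_{n+1}$ is obtained from $\Pa_n$ by cutting at $T^{-n}a_1,\dots,T^{-n}a_{d-1}$, and
\begin{equation}\label{count}
\#\Pa_{n+1}-\#\Pa_n\le d-1,\qquad \#\Pa_n\le dn .
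\end{equation}

\begin{lemma}\label{basiclemma}
Let $T$ be minimal and $x\in I$.
\begin{itemize}
\item[(a)] The points $x,Tx,\dots,T^nx$ are at mutual distance at least $\eps_{2n}$. In particular $\eps_{2n}\le1/n$.
\item[(b)] If $W\in\Pa_k$ and $\sum_{m=k}^{k'}\eps_m>1$, then $T^tx\in W$ for some $0\le t<k'-k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $1\le i\le n$ and $P\in\Pa_i$. On $P$ the map $T^i$ is a translation by some $\delta$, and $\delta\ne0$ by minimality. The set $P\setminus T^{-i}P$ is non-empty, has length at most $|\delta|$, and is a union of atoms of $\Pa_{2i}$. Hence $|\delta|\ge\eps_{2i}\ge\eps_{2n}$.

(b) Let $\tau(y)=\min\{m\ge0:T^my\in W\}$, which is finite by minimality, and let $t=\tau(x)$. For $0\le m\le t$, the set $\{\tau=m\}$ contains $T^{t-m}x$ and is a union of atoms of $\Pa_{k+m}$. These sets are disjoint, so $\sum_{m=0}^{t}\eps_{k+m}\le1$. Therefore $k+t<k'$.
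\end{proof}

\subsection{Balanced times}
Let $T$ be minimal and let $L>2$ be an integer. We call $n$ an \emph{$L$-balanced time} if
\[
\sum_{m=2n}^{Ln}\eps_m>1 .
\]
For such an $n$, let $W_n$ be a shortest atom of $\Pa_{2n}$, so that $|W_n|=\eps_{2n}$. Then:
\begin{itemize}
\item[(B1)] $1/(Ln)<|W_n|\le1/n$, and any $n$ consecutive points of an orbit are at mutual distance at least $|W_n|$.
\item[(B2)] For $0\le i<n$, the interval $T^iW_n$ is the base of a tower of height $n$.
\item[(B3)] For every $x\in I$ there is $0\le t\le(L-1)n$ with $T^tx\in W_n$.
\end{itemize}
Indeed, (B1) follows from the monotonicity of $\eps_m$ and Lemma~\ref{basiclemma}(a). The sets $T^iW_n$ with $i<2n$ are translates of $W_n$, each inside some $I_j$, so (B1) applied to their left endpoints gives (B2). Property (B3) follows from Lemma~\ref{basiclemma}(b).

\begin{lemma}\label{timeslemma}
If $T$ is minimal and satisfies \eqref{DC}, there are an integer $L$ and $L$-balanced times $n_1<n_2<\cdots$ such that
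\[
n_{k+1}\ge6Ln_k\quad\text{for all }k,\qquad \liminf_{k\to\infty}\frac{\log n_k}{k}<\infty .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the upper limit in \eqref{DC}. Choose an integer $\ell\ge12$ with $\theta\log\ell>1$, and put
\[
L=2\ell,\qquad \sigma_i=\sum_{2\ell^i\le m<2\ell^{i+1}}\eps_m .
\]
We have $\sigma_i\le L$ by Lemma~\ref{basiclemma}(a), and $\limsup_K\frac1K\sum_{i<K}\sigma_i=\theta\log\ell>1$. So the set of $i$ with $\sigma_i>1$ has positive upper density. For each such $i$ the time $\ell^i$ is $L$-balanced. Let $i_1<i_2<\cdots$ be every second element of this set, and put $n_k=\ell^{i_k}$. Then $\liminf i_k/k<\infty$ and $n_{k+1}/n_k\ge\ell^2\ge6L$.
\end{proof}

\subsection{The Diophantine condition has full measure}

\begin{lemma}[Boshernitzan]\label{measurelemma}
For $\pi$ irreducible, $n\ge2$ and $0<c<1/d$, we have $\Leb\{\lambda:n\eps_n<c\}\le3d^3c$.
\end{lemma}

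\begin{proof}
For a word $w=w_0\dots w_{m-1}$, let $I_w=\bigcap_{i<m}T^{-i}I_{w_i}$. Divide the simplex into finitely many cells according to the set $\mathcal W$ of words of length $n$ with $I_w\ne\emptyset$. By (F1), it suffices to bound the proportion of $\{n\eps_n<c\}$ in each cell $K$ which contains a minimal IET $T$.

Let $G$ be the graph with edge set $\mathcal W$, in which a word leads from its prefix of length $n-1$ to its suffix of length $n-1$. It is strongly connected because $T$ is minimal. A \emph{weight} is a probability vector $p$ on $\mathcal W$ with equal incoming and outgoing mass at each vertex. Put $(\Lambda p)_j=\sum_{w_0=j}p(w)$. For every $\lambda\in K$, the lengths of the atoms form a positive weight $p$ with $\Lambda p=\lambda$.

Conversely, let $p$ be a positive weight. We claim that $\Lambda p\in K$ and that the atoms of $T'=(\Lambda p,\pi)$ have lengths $p(w)$. Cut $I$ into intervals $I'_w$ of lengths $p(w)$, ordered like the atoms $I_w$ of $T$. For a shorter word $v$, let $I'_v$ be the union of the $I'_w$ with prefix $v$. The intervals $T'I'_w$ are ordered like the $TI_w$. Hence those for which $w$ ends at a given vertex $v$ fill an interval, and these intervals are ordered like the $I'_v$. Since $p$ is a weight, they also have the same lengths as the $I'_v$, so they coincide with them. Thus $T'I'_{jv}\subset I'_v$ whenever $jv\in\mathcal W$. By iteration, the $T'$-itinerary of each point of $I'_w$ begins with $w$. This proves the claim.

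Fix an edge $w$. It lies on a simple directed cycle, which has at most $dn$ edges by \eqref{count}. Let $p^*$ be the uniform weight on this cycle and let $t=cd$. By the claim, the homothety $\lambda\mapsto(1-t)\lambda+t\Lambda p^*$ maps $K$ into the part of $K$ where $|I_w|\ge c/n$. So the proportion of $K$ where $|I_w|<c/n$ is at most $1-(1-t)^{d-1}\le d^2c$.

Finally, at a vertex of degree $2$ the two edges have equal mass for every weight. By \eqref{count}, $\sum_v(\deg v-2)\le2(d-1)$, so the degrees larger than $2$ add up to at most $6(d-1)$. Hence $G$ is either a cycle or a union of at most $3(d-1)$ paths with inner vertices of degree $2$. There are therefore at most $3d$ distinct functions $\lambda\mapsto|I_w|$ on $K$, and the lemma follows.
\end{proof}

\begin{prop}\label{fullprop}
Almost every IET is minimal and satisfies \eqref{DC}.
\end{prop}

\begin{proof}
Minimality is (F1). Fix an irreducible $\pi$ and let $Z$ be the set of $\lambda$ for which \eqref{DC} fails. For $0<c<1/d$, put
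\[
F_N(\lambda)=\frac1{\log N}\sum_{n=2}^N\frac1n\,\mathbf 1_{\{n\eps_n<c\}} .
\]
Since $\frac1n\mathbf 1_{\{n\eps_n\ge c\}}\le\eps_n/c$, we have $F_N\to1$ on $Z$. Lemma~\ref{measurelemma} gives $\int F_N\,\ud\Leb\le3d^3c$. By Fatou's lemma $\Leb(Z)\le3d^3c$, and $c$ is arbitrarily small.
\end{proof}

\section{Rigidity sets and Kochergin's criterion}\label{rigiditysec}

\subsection{A sufficient condition for absence of mixing}

\begin{lemma}[Kochergin]\label{criterion}
Suppose that there are constants $\alpha,R>0$, measurable sets $E_k\subset I$, integers $q_k\to\infty$ and real numbers $t_k$ such that
\begin{itemize}
\item[(i)] $|E_k|\ge\alpha$;
\item[(ii)] $\sup_{x\in E_k}|T^{q_k}x-x|\to0$;
\item[(iii)] $|S_{q_k}f-t_k|\le R$ on $E_k$.
\end{itemize}
Then the special flow over $T$ under $f$ is not mixing.
\end{lemma}

\begin{proof}
Since $f>0$, Poincar\'e recurrence gives $S_qf\to\infty$ almost everywhere. So $t_k\to\infty$ by (i) and (iii). Choose $h>0$ with $|\{f\le h\}|\le\alpha/2$. Divide $I$ into $p$ equal intervals $Q$, and let $Q'$ be the union of $Q$ and its neighbours. Put
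\[
A_Q=(Q\cap\{f>h\})\times[0,h),\qquad B_Q=\{\varphi_s(x,0):x\in Q',\ |s|\le R+h\}.
\]
The map $(x,s)\mapsto\varphi_s(x,0)$ is piecewise area-preserving, so $\mu(B_Q)\le6(R+h)/p$.

For large $k$, conditions (ii) and (iii) and formula \eqref{flow} show that $\varphi_{t_k}(x,y)\in B_Q$ whenever $(x,y)\in A_Q$ and $x\in E_k$. Hence
\[
\sum_Q\mu(A_Q\cap\varphi_{-t_k}B_Q)\ge\frac{\alpha h}2,\qquad\text{while}\qquad\sum_Q\mu(A_Q)\mu(B_Q)\le\frac{6(R+h)}p .
\]
If $p$ is chosen large enough, this excludes mixing.
\end{proof}

\subsection{Construction of the rigidity sets}\label{constructionsec}
From here to the end of \S\ref{boundsec}, $T$ is minimal and satisfies \eqref{DC}. We take $L$ and $\{n_k\}$ from Lemma~\ref{timeslemma}, write ``balanced'' for ``$L$-balanced'', and put
\[
\kappa=9(d+2)L .
\]
We denote by $Y^*$ the half-open middle third of an interval $Y$.

Let $n$ be balanced and $W=W_n$. Apply (F2) to $W^*$. Let $J$ be the longest of the resulting intervals and let $q$ be its return time. Then $J$ is the base of a tower of height $q$, and by (B1),
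\begin{equation}\label{Jprops}
J\cup T^qJ\subset W^*,\qquad |J^*|\ge\frac{|W|}{9(d+2)}\ge\frac1{\kappa n}.
\end{equation}
Define $E=\bigcup_{i=0}^{n-1}T^iJ^*$. By (B2), this union is disjoint and $q\ge n$. If $x\in J^*$ and $0\le i<n$, then $T^ix$ and $T^{q+i}x$ both lie in the interval $T^iW$. Therefore
\begin{equation}\label{Eprops}
q\ge n,\qquad |E|\ge1/\kappa,\qquad |T^qy-y|\le1/n\quad\text{for all }y\in E .
\end{equation}
So (i) and (ii) hold along any increasing sequence of balanced times. It remains to find one along which (iii) holds.

\section{Upper bounds on Birkhoff sums of the derivative}\label{boundsec}
Let $f=f_0+b$ be as in Definition~\ref{roofdef}. Put $u_n(x)=\min(1/\{x\},\kappa n)$, with value $\kappa n$ at the integers, and define the \emph{truncated derivative}
\[
\psi_n(x)=\sum_{j=0}^{d-1}\Big(C_j^-u_n(a_j-x)-C_j^+u_n(x-a_j)\Big).
\]
It equals $f_0'$ at every point whose distance from $a_0,\dots,a_d$ is at least $1/(\kappa n)$.

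\begin{prop}\label{mainprop}
There is a constant $M$ such that, for infinitely many balanced times $n$,
\[
|S_r\psi_n(x)|\le M(n+r)\qquad\text{for all }x\in I\text{ and all }r\ge0 .
\]
\end{prop}

\noindent The proof is given in \S\ref{cancelsec}, after two estimates on general functions of bounded variation.

\subsection{Oscillation estimates}
For a function $\psi$ of bounded variation on $I$, let $\osc\psi=\sup\psi-\inf\psi$ and define the seminorm
\[
D_n(\psi)=\frac1n\max_{0\le r\le n}\osc S_r\psi .
\]

\begin{lemma}\label{contractionlemma}
If $n$ is balanced and $N\ge6Ln$, then
\[
D_N(\psi)\le\Big(1-\frac1{2L}\Big)D_n(\psi)+\frac{\Var\psi}{n}.
\]
\end{lemma}

\begin{proof}
Put $D=D_n(\psi)$, $V=\Var\psi$ and $\bar\psi=\frac1nS_n\psi$, so that $\osc\bar\psi\le D$. By (B2), $\bar\psi$ oscillates by at most $V/n$ on each interval $T^iW_n$ with $0\le i<n$. So $S_n\bar\psi$ oscillates by at most $V$ on $W_n$.

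Compare two sums $S_{Ln}\bar\psi(x)$ and $S_{Ln}\bar\psi(y)$. By (B3), each contains a block of $n$ consecutive terms which starts at a point of $W_n$. The sums over these two blocks differ by at most $V$. Match the remaining $(L-1)n$ terms in any way; two matched terms differ by at most $D$. Thus
\[
\osc S_{Ln}\bar\psi\le(L-1)nD+V .
\]
Now let $r\le N$, and write $r=kLn+r'$ with $0\le r'<Ln$. Since $kn\ge r/L-n$ and $k\le N/n$,
\[
\osc S_r\bar\psi\le(r-kn)D+kV\le\Big(1-\frac1L\Big)ND+nD+\frac{NV}n .
\]
To return to $\psi$, note that
\[
S_r\bar\psi-S_r\psi=\frac1n\sum_{i=0}^{n-1}\big(S_i\psi\circ T^r-S_i\psi\big)
\]
has oscillation at most $2nD$. Hence $D_N(\psi)\le(1-\frac1L+\frac{3n}N)D+\frac Vn$, and $\frac{3n}N\le\frac1{2L}$.
\end{proof}

\begin{lemma}\label{L1lemma}
If $N$ is balanced, then
\[
D_N(\psi)\le4L\int_I|\psi|+\frac{2\Var\psi}{N}.
\]
\end{lemma}

\begin{proof}
Fix $x$. For $0\le i<N$, let $Q_i$ be the set of points of $I$ at distance less than $1/(2LN)$ from $T^ix$. These intervals have length at least $1/(2LN)$, and they are disjoint by (B1). We have
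\[
|\psi(T^ix)|\le\frac1{|Q_i|}\int_{Q_i}|\psi|+\Var_{Q_i}\psi .
\]
Summing over $i$ gives $|S_r\psi(x)|\le2LN\int_I|\psi|+\Var\psi$ for all $r\le N$.
\end{proof}

\subsection{Cancellations}\label{cancelsec}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $C=\sum_j(C_j^++C_j^-)$. The functions $u_n$ increase with $n$. Over one period, $u_n$ has integral $1+\log(\kappa n)$ and variation at most $2\kappa n$. Hence, for $N\ge n$,
\begin{equation}\label{psiprops}
\int_I\psi_n=0,\qquad \Var\psi_n\le2\kappa Cn,\qquad \int_I|\psi_N-\psi_n|\le C\log\frac Nn .
\end{equation}
The first identity is the only place where the symmetry of the roof is used.

Put $A_k=D_{n_k}(\psi_{n_k})$. With $n=n_k$ and $N=n_{k+1}$, we have
\[
A_{k+1}\le D_N(\psi_n)+D_N(\psi_N-\psi_n).
\]
Apply Lemma~\ref{contractionlemma} to the first term and Lemma~\ref{L1lemma} to the second. By \eqref{psiprops},
\begin{equation}\label{drift}
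A_{k+1}\le\Big(1-\frac1{2L}\Big)A_k+4LC\log\frac{n_{k+1}}{n_k}+10\kappa C .
\end{equation}
Sum \eqref{drift} over $1\le k<K$. The logarithms telescope, and we get
\[
\frac1{2L}\sum_{k=1}^{K-1}A_k\le A_1+4LC\log n_K+10\kappa CK .
\]
Since $\liminf(\log n_K)/K<\infty$, the sequence $A_k$ cannot tend to infinity. So there is $M$ with $A_k\le M$ for infinitely many $k$.

Let $n=n_k$ for such a $k$. For $r\le n$, the function $S_r\psi_n$ has integral zero and oscillation at most $Mn$, so $|S_r\psi_n|\le Mn$. A sum of any length $r$ splits into at most $1+r/n$ sums of length at most $n$. This proves the proposition.
\end{proof}

\subsection{Proof of absence of mixing}

\begin{proof}[Proof of Theorems~\ref{explicitthm} and~\ref{specialthm}]
Let $n$ be one of the times in Proposition~\ref{mainprop}, and let $W,J,q,E$ be as in \S\ref{constructionsec}. Put $M'=2M+\Var b$. We first show that if an interval $Y\subset W$ is the base of a tower of height $h$ and $|Y^*|\ge1/(\kappa n)$, then
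\begin{equation}\label{nostretch}
|S_hf(x)-S_hf(y)|\le M'\qquad\text{for all }x,y\in Y^* .
\end{equation}
For $0\le i<h$, the interval $T^iY^*$ is at distance at least $|Y^*|$ from every $a_j$. So $S_hf_0$ is differentiable on $Y^*$, with derivative $S_h\psi_n$. By Proposition~\ref{mainprop}, its oscillation on $Y^*$ is at most $M(n+h)|Y|$. This is at most $2M$, because $n|Y|\le n|W|\le1$ and $h|Y|\le1$. The oscillation of $S_hb$ on $Y$ is at most $\Var b$, because the levels of the tower are disjoint. This proves \eqref{nostretch}.

By \eqref{Jprops} and (B2), we may use \eqref{nostretch} with $Y=J$ and $h=q$, and also with $Y=W$ and any $h\le n$. Fix $x_0\in J^*$ and put $t=S_qf(x_0)$. A point of $E$ has the form $T^ix$ with $x\in J^*$ and $0\le i<n$, and
\[
S_qf(T^ix)-t=\big(S_qf(x)-S_qf(x_0)\big)+\big(S_if(T^qx)-S_if(x)\big).
\]
Since $x,x_0\in J^*$ and $x,T^qx\in W^*$, each bracket is at most $M'$ in absolute value. So $|S_qf-t|\le2M'$ on $E$, with $M'$ independent of $n$.

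Together with \eqref{Eprops}, this verifies the hypotheses of Lemma~\ref{criterion} and proves Theorem~\ref{explicitthm}. Theorem~\ref{specialthm} follows by Proposition~\ref{fullprop}.
\end{proof}

\section{Reduction to special flows}\label{reductionsec}
The passage from surface flows to special flows is classical; compare \cite{Ko:76} and \cite[\S5]{Ul:abs}. We include it for completeness.

Let $\omega$ be as in Theorem~\ref{surfacethm} and let $\Sigma$ be its set of saddles. By the Poincar\'e--Hopf theorem $\#\Sigma=2g-2$, so $H_1(S,\Sigma;\mathbb Z)$ has rank $d=2g+\#\Sigma-1=4g-3$. Let $\Per(\omega)\in\mathbb R^d$ be the vector of integrals of $\omega$ over a basis of this group. A property is \emph{typical} if it holds whenever $\Per(\omega)$ lies outside some Lebesgue null set. We use Maier's theorem \cite{Ma} in the following form.

\begin{itemize}
\item[(F3)] For $\omega$ as in Theorem~\ref{surfacethm}, every half-orbit which does not converge to a saddle is dense in $S$.
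\end{itemize}

\begin{proof}[Proof of Theorem~\ref{surfacethm}]
\emph{The base.} Take a compact arc in $S\setminus\Sigma$ transverse to the flow, and follow two outgoing separatrices until they first meet it. Let $\gamma$ be the closed subarc between the two points obtained, with the coordinate $x=\int\omega$. Call its endpoints $a_0=0$ and $a_d>0$. Their backward orbits tend to saddles without meeting $\gamma$ again.

Each of the $2\#\Sigma=d-1$ incoming separatrices has a last intersection with $\gamma$. It is an interior point, since there are no saddle connections. Call these points $a_1<\dots<a_{d-1}$. By (F3) every other point of $\gamma$ returns to $\gamma$, necessarily at an interior point. Near such a point the return time $f$ is smooth, and the return map preserves $\ud x$. So, up to finitely many points, the return map is an IET with lengths $\lambda_j=a_j-a_{j-1}$. Its permutation is irreducible by (F3).

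In the coordinates $(x,t)\mapsto\varphi_t(x)$ the area is $\ud x\,\ud t$. The flow is therefore isomorphic to the special flow over this IET under $f$.

\smallskip
\emph{The roof.} Let $0<j<d$. At the saddle to which $a_j$ converges, choose Morse coordinates with $\omega=\ud(uv)$. Write the area as $\rho(u,v)\,\ud u\,\ud v$, so that $X=\pm(u\partial_u-v\partial_v)/\rho$. Fix a small box $|u|,|v|\le r$ disjoint from $\gamma$.

For $x$ close to $a_j$, the orbit of $x$ follows the incoming separatrix and crosses the box along $|uv|=h$, where $h=|x-a_j|$. It then follows an outgoing separatrix back to $\gamma$. On each side of $a_j$, the time spent outside this crossing extends smoothly to $h=0$. Up to changing the signs of $u$ and $v$, the crossing takes time
\[
\tau(h)=\int_{\sqrt h}^r\rho(u,h/u)\frac{\ud u}u+\int_{\sqrt h}^r\rho(h/v,v)\frac{\ud v}v .
\]
Differentiating,\footnote{Only $\rho\in C^1$ is needed. So the proof also covers forms $\omega$ of class $C^2$, which have $C^2$ Morse coordinates by Kuiper's version of the Morse lemma.} we find
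\[
\tau'(h)=-\frac{\rho(\sqrt h,\sqrt h)}h+O(h^{-1/2})=-\frac{\rho(0,0)}h+O(h^{-1/2}).
\]
The error is integrable, so $f(x)+\rho(0,0)\log|x-a_j|$ has bounded variation near $a_j$. After rescaling $x$ and time by constants, $f$ satisfies Definition~\ref{roofdef}, with $C_j^+=C_j^-$ for all $j$ and $C_0^\pm=0$.

\smallskip
\emph{The periods.} Join $a_0$ and $a_d$ to $\Sigma$ by their backward orbits, and the other $a_j$ by their forward orbits. The segment $[a_{j-1},a_j]\subset\gamma$ and the two arcs attached to its ends form a relative cycle $c_j$ with $\int_{c_j}\omega=\lambda_j$.

The classes of $c_1,\dots,c_d$ are independent. To see this, let $\gamma^-=\varphi_{-\eta}(\gamma)$ with $\eta>0$ small, and choose $x\in(a_{j-1},a_j)$. Follow the orbit of $\varphi_{-\eta}(x)$ until its first return to $\gamma^-$, and close it up along $\gamma^-$. This loop lies in $S\setminus\Sigma$ and crosses $\gamma$ only at $x$. It misses the attached arcs, because the orbit of each of its points next meets $\gamma$ at an interior point. Its intersection number with $c_i$ is therefore $\pm1$ for $i=j$ and $0$ otherwise.

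It follows that $\lambda=B\Per(\omega)$ for some non-singular integer matrix $B$. Let $\mathcal N$ be the set of $\lambda\in\mathbb R_+^d$ whose normalization is exceptional in Theorem~\ref{specialthm} for some irreducible $\pi$. This set is null, and so is the union of the countably many sets $B^{-1}\mathcal N$. If $\Per(\omega)$ lies outside this union, the flow is not mixing by Theorem~\ref{specialthm}.
\end{proof}

\end{document}
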